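\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{\sc Lemma}
\newtheorem{Theorem}{\sc Theorem}
\newtheorem{Proposition}{\sc Proposition}
\newtheorem{Corollary}{\sc Corollary}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Exponential bases for the cogrowth of ideals and subideals in free Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bahturin and Olshanskii proved that the cogrowth of a nonzero subideal in a free Lie algebra of rank $m$ is at most $C(m-\ve)^n$. We prove that for every ideal the $n$th root of the cogrowth function converges. Thus every finitely generated Lie algebra, over any field, has a well-defined exponential growth rate, equal to that of its enveloping algebra. Every number in $[1,m]$ is such a rate, which answers a question of these authors. For $2$-subideals the limit may fail to exist. We also find the optimal bound, in every degree, for the cogrowth of an $\ell$-subideal containing an element of a given degree.
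\end{abstract}

\section{Introduction}\label{sINT}

Let $L=L(X)$ be a free Lie algebra of finite rank $m\ge2$ over an arbitrary field $F$, and let $L^{(n)}$ be the span of the commutators of length at most $n$ in $X$. The \textit{growth} and \textit{cogrowth} functions of a subspace $S\subset L$ are
\[
g_S(n)=\dim (S\cap L^{(n)}),\qquad g_{L/S}(n)=\dim L^{(n)}/(S\cap L^{(n)}).
\]
Their first differences are denoted by $d_S(n)$ and $d_{L/S}(n)$. If $S$ is an ideal, then $g_{L/S}$ is the usual growth function of the $m$-generated Lie algebra $L/S$. The \textit{exponential base} of a function $g$ is $\lim\sqrt[n]{g(n)}$, provided that this limit exists. A subalgebra $S$ is an \textit{$\ell$-subideal} if there is a chain $L=S_0\triangleright S_1\triangleright\dots\triangleright S_\ell=S$.

Bahturin and Olshanskii \cite[Theorems 1 and 2]{BO} proved that the growth of a proper finitely generated subalgebra, and the cogrowth of a nonzero subideal, are bounded by $C(m-\ve)^n$ for some $C,\ve>0$. They also showed that the growth of a nonabelian subalgebra always has an exponential base. For the cogrowth, they obtained a base only in particular examples. In this paper we determine for which $\ell$ the cogrowth of an $\ell$-subideal must have a base, and we replace both estimates by optimal ones.

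\medskip

We begin with ideals, that is, with the growth of an arbitrary finitely generated Lie algebra $G$. The growth function of the enveloping algebra $U(G)$ is submultiplicative, so it has a base $\beta$. It is known that $\limsup\sqrt[n]{g_G(n)}=\beta$; see Babenko \cite{Ba}, and Smith \cite{Sm} for $\beta=1$. The difficulty lies in the lower limit, because growth functions of Lie algebras need not be submultiplicative. Greenfeld \cite{G} has recently shown that every increasing polynomially bounded function is equivalent to one of them, and intermediate growth can oscillate widely \cite{GZ,P2}. The closest results on the lower limit that we know are due to F\'elix, Halperin and Thomas \cite{FHT1,FHT2}. They prove convergence for graded Lie algebras, not necessarily finitely generated, under homological hypotheses such as finite global dimension or finite depth. Our main result is that finite generation alone suffices.

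\begin{Theorem}\label{t1}
Let $G$ be a nonzero Lie algebra over any field, with a fixed finite generating set. Then the growth function of $G$ has an exponential base, and
\[
\lim_{n\to\infty}\sqrt[n]{g_G(n)}=\lim_{n\to\infty}\sqrt[n]{g_{U(G)}(n)}.
\]
If $\dim G=\infty$, then $\sqrt[n]{d_G(n)}$ converges to the same limit. In particular, the cogrowth of every proper ideal $I$ of $L$ has an exponential base $\beta_{L/I}$.
\end{Theorem}

The proof gives an explicit lower bound for $d_G(n)$; see (\ref{eLB}). Applying the theorem to the graded Lie algebra $\bigoplus_n(\gamma_n\Gamma/\gamma_{n+1}\Gamma)\otimes\mathbb Q$ of a group $\Gamma$, we obtain the following.

\begin{Corollary}
Let $r_n$ be the torsion-free rank of the $n$th lower central factor of a finitely generated group. Then the sequence $\sqrt[n]{r_n}$ converges.
\end{Corollary}

Next we turn to the upper bounds. For $w\in L$, put $\id^0_Lw=L$ and let $\id_L^\ell w$ be the ideal of $\id_L^{\ell-1}w$ generated by $w$. This is the smallest $\ell$-subideal containing $w$. For $r,\ell\ge1$, factor over $\mathbb C$ the polynomial
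\[
f_{r,\ell}(t)=(1-mt)(1+t^r+\dots+t^{r(\ell-1)})+t^{r\ell}=\prod_i(1-\alpha_it).
\]
With $\mu$ the M\"obius function, put
\[
c_{r,\ell}(n)=\frac1n\sum_{e\mid n}\mu(e)\sum_i\alpha_i^{n/e},\qquad \lambda_{r,\ell}=\max_i|\alpha_i|.
\]

\begin{Theorem}\label{t2}
The following hold in the free Lie algebra $L$ of rank $m$.
\begin{enumerate}
\item[\emph{(i)}] If an $\ell$-subideal $S$ contains a nonzero element of degree $r$, then $d_{L/S}(n)\le c_{r,\ell}(n)$ for all $n$. Equality holds for all $n$ when $S=\id_L^\ell w$ and $w$ is any nonzero homogeneous element of degree $r$.
\item[\emph{(ii)}] If a proper subalgebra $H$ is generated by elements of degree at most $\ell$, then $d_H(n)\le c_{1,\ell}(n)$ for all $n$. For a suitable such $H$, equality holds for all $n$.
\item[\emph{(iii)}] If $m=2$, $\ell=1$ and $r\le2$, then $\lambda_{r,\ell}=1$. In all other cases $1<\lambda_{r,\ell}<m$ and $c_{r,\ell}(n)\sim\lambda_{r,\ell}^n/n$. For fixed $m$,
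\[
m-\lambda_{r,\ell}\sim(1-m^{-r})\,m^{1-r\ell}\quad\text{as } r\ell\to\infty.
\]
\end{enumerate}
\end{Theorem}

For $m=\ell=2$ and $r=1$, the equality in (i) is the Fibonacci formula of \cite[Section 6]{BO}. For $\ell=1$ it goes back to Labute's work on one-relator Lie algebras \cite{La}.

\medskip

By \cite[Theorem 3]{BO}, every $m_0\in[1,m]$ is the base of the cogrowth of some $2$-subideal. The authors ask whether this is true for ideals. Theorem \ref{t1} gives a short answer.

\begin{Theorem}\label{t3}
For every real $m_0\in[1,m]$ there is a graded ideal $I$ of $L$ with $\beta_{L/I}=m_0$.
\end{Theorem}

Finally, Theorem \ref{t1} does not extend to $\ell$-subideals for any $\ell\ge2$.

\begin{Theorem}\label{t4}
For every $\gamma<m$ there is a graded $2$-subideal $S$ of $L$ such that
\[
\liminf_{n\to\infty}\sqrt[n]{g_{L/S}(n)}=1,\qquad \limsup_{n\to\infty}\sqrt[n]{g_{L/S}(n)}>\gamma.
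\]
\end{Theorem}

The definition of exponential negligibility in \cite{BO}, taken literally, requires the $n$th root of $g_L(n)/g_{L/S}(n)$ to converge. Our results show that this requirement is met by proper nonzero ideals. For general subideals, \cite[Theorem 2]{BO} should be read as the upper bound proved there.

\medskip

Here is the idea of the proof of Theorem \ref{t1}. We may assume that $G$ is graded, and we count a basis element of degree $j$ with weight $\beta^{-j}$. The total weight of $G$ is infinite. Suppose that one component $G_k$ has very small weight. In Section \ref{sBM} we develop a tool for bilinear maps with a small image. With it we find almost all of the part of $G$ between degrees $k/2$ and $k$ inside an ideal $N$ such that $[N,N]=[M,M]$, where the ideal $M$ is generated by a space of small weight. This reduces the estimate of $G$ to that of $G/N$, which has a small component already in degree $\lceil k/2\rceil$. After a bounded number of such steps the small component is zero. Going back, we find that $G$ has finite weight, a contradiction.

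\section{Preliminaries}\label{sP}

For a graded space $V=\bigoplus_jV_j$, the symbols $V_{\le k}$, $V_{\ge k}$, etc., denote the sums of the indicated components. All components are finite-dimensional. Long commutators are left-normed, and a product of subspaces means the span of the products of their elements.

\subsection{Growth of enveloping algebras}\label{ssU}

Let $G\ne0$ be generated by $m$ elements. Filter $G$ and $U(G)$ by the degree in these generators, and choose an ordered basis of $G$ compatible with the filtration. By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials of total degree at most $n$ form a basis of the $n$th term of the filtration of $U(G)$. Hence (see \cite{Sm})
\begin{equation}\label{ePBW}
P_G(t):=\sum_{n\ge0}d_{U(G)}(n)\,t^n=\prod_{n\ge1}(1-t^n)^{-d_G(n)}.
\end{equation}
So neither $g_G$ nor $g_{U(G)}$ changes when we replace $G$ by its associated graded algebra, which is generated in degree $1$. They also do not change under extension of the field. We use the notation $P_G$ and formula (\ref{ePBW}) for any positively graded Lie algebra as well; there $d_G(n)=\dim G_n$ and $d_{U(G)}(n)=\dim U(G)_n$.

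If $G$ is graded and generated by $G_1$, then $U(G)_{i+j}=U(G)_iU(G)_j$. By Fekete's lemma, $\beta=\lim\sqrt[n]{\dim U(G)_n}$ exists, $1\le\beta\le m$, and
\begin{equation}\label{eFek}
\dim U(G)_n\ge\beta^n\quad\text{for all }n.
\end{equation}
The number $\beta$ is also the base of $g_{U(G)}$.

\subsection{The weight of a graded space}\label{ssW}

Given a real number $t\in(0,1)$, define the \textit{weight} of a graded space by
\[
\|V\|=\sum_j t^j\dim V_j\in[0,\infty].
\]
It is additive on short exact sequences. For any bilinear multiplication compatible with the gradings, $\|VW\|\le\|V\|\,\|W\|$. A positively graded Lie algebra $M$ is generated by any graded complement to $[M,M]$. Summing a geometric series, we see that
\begin{equation}\label{eGen}
\|M\|\le2\,\|M/[M,M]\|\quad\text{whenever}\quad\|M/[M,M]\|\le\tfrac12.
\end{equation}

\subsection{Subalgebras of free Lie algebras}\label{ssF}

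The following standard facts can be found in \cite[Sections 2 and 3]{BO}.

For a subspace $S\subset L$, let $\gr S$ be the span of the leading homogeneous parts of its elements. It has the same growth and cogrowth as $S$. If $S$ is an ideal of a subalgebra $H$, then $\gr S$ is an ideal of the subalgebra $\gr H$, since a nonzero commutator of leading parts is the leading part of the commutator.

A set is \textit{irreducible} if the leading part of no element lies in the subalgebra generated by the leading parts of the others. If $H$ is generated by an irreducible set, then $\gr H$ is generated by the leading parts of this set. Every graded subalgebra of $L$ is free on a set of homogeneous elements.

Fix $z\in X$. The ideal $J$ generated by $X\setminus\{z\}$ has codimension $1$. It is freely generated by the commutators $[y,z,\dots,z]$ with $y\in X\setminus\{z\}$, so it has $m-1$ free generators in each positive degree.

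\section{Some properties of bilinear maps}\label{sBM}

In this section $F$ is infinite, $A,B,W$ are finite-dimensional spaces, and $(x,y)\mapsto xy$ is a bilinear map $A\times B\to W$. We fix positive integers $a,b$ such that
\[
\dim W<ab.
\]

The proof of the next lemma perturbs a linear map of maximal rank. This device is due to Flanders \cite{Fl}. We need the second-order term of the resulting Schur complement; for related uses of such expansions see \cite{MZ}.

\begin{Lemma}\label{lFl}
There are subspaces $A_0,A'\subset A$ and $B_0,B'\subset B$ such that $\dim A_0\le a$, $\dim B_0\le b$ and, with $\rho=\dim A_0B_0$,
\[
A'B'\subset A_0B_0,\qquad \codim A'\le\rho/b,\qquad \codim B'\le\rho/a.
\]
\end{Lemma}

\begin{proof}
For linear maps $\vp:F^a\to A$ and $\psi:F^b\to B$, define
\[
\Phi[\vp,\psi]:F^a\otimes F^b\to W,\qquad u\otimes v\mapsto\vp(u)\psi(v).
\]
Choose $\Phi_0=\Phi[\vp_0,\psi_0]$ of the largest possible rank $\rho$. Let $A_0$ and $B_0$ be the images of $\vp_0$ and $\psi_0$. The image of $\Phi_0$ is $W_0=A_0B_0$, and its kernel $K$ is nonzero because $\dim W<ab$. Write $F^a\otimes F^b=K'\oplus K$ and $W=W_0\oplus W'$. Identify $K'$ with $W_0$ by means of $\Phi_0$, and let $\sigma:W\to K'$ be the projection along $W'$.

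Take arbitrary $\vp,\psi$ and put $\Phi_1=\Phi[\vp,\psi_0]$, $\Phi_2=\Phi[\vp_0,\psi]$, $\Phi_{12}=\Phi[\vp,\psi]$. With respect to the chosen decompositions,
\[
\Phi[\vp_0+s_1\vp,\psi_0+s_2\psi]=\Phi_0+s_1\Phi_1+s_2\Phi_2+s_1s_2\Phi_{12}
=\begin{pmatrix}1+Z_{11}&Z_{12}\\ Z_{21}&Z_{22}\end{pmatrix},
\]
where the entries of the $Z_{ij}$ are polynomials in $s_1,s_2$ without constant term. Since $F$ is infinite and $\rho$ is maximal, all minors of order $\rho+1$ vanish identically. Therefore $Z_{22}=Z_{21}(1+Z_{11})^{-1}Z_{12}$ over $F[[s_1,s_2]]$. Comparing the coefficients of $s_1$, $s_2$ and $s_1s_2$, we obtain, for every $\kappa\in K$,
\begin{gather}
\Phi_1\kappa\in W_0,\qquad \Phi_2\kappa\in W_0,\label{e1st}\\
\Phi_{12}\kappa\equiv\Phi_1\sigma\Phi_2\kappa+\Phi_2\sigma\Phi_1\kappa\pmod{W_0}.\label{e2nd}
\end{gather}

Let $U_0\subset F^a$ be spanned by the vectors $(1\otimes\zeta)\kappa$, and $V_0\subset F^b$ by the vectors $(\xi\otimes1)\kappa$, where $\kappa\in K$, $\xi\in(F^a)^*$, $\zeta\in(F^b)^*$. Then $K\subset U_0\otimes V_0$. As $K$ has codimension $\rho$, we have $\codim U_0\le\rho/b$ and $\codim V_0\le\rho/a$.

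Now let $\vp(u)=\xi(u)x$ and $\psi(v)=\zeta(v)y$, where $x\in A$, $y\in B$. For every tensor $\tau$,
\[
\Phi_1\tau=x\,\psi_0((\xi\otimes1)\tau),\qquad \Phi_2\tau=\vp_0((1\otimes\zeta)\tau)\,y.
\]
So (\ref{e1st}) gives
\begin{equation}\label{eUV}
A\,\psi_0(V_0)\subset W_0,\qquad \vp_0(U_0)\,B\subset W_0.
\end{equation}
Fix $\kappa\in K$ and $\xi,\zeta$ with $(\xi\otimes\zeta)\kappa=1$. Then (\ref{e2nd}) reads
\[
xy\equiv x\,\psi_0(\theta_2(y))+\vp_0(\theta_1(x))\,y\pmod{W_0}.
\]
Here $\theta_1(x)=(1\otimes\zeta)\sigma\Phi_1\kappa$ is a linear function of $x$ alone, and $\theta_2(y)=(\xi\otimes1)\sigma\Phi_2\kappa$ is a linear function of $y$ alone. By (\ref{eUV}), the subspaces $A'=\theta_1^{-1}(U_0)$ and $B'=\theta_2^{-1}(V_0)$ have the required properties.
\end{proof}

\begin{Lemma}\label{lCov}
Suppose that for all subspaces $A'\subset A$ and $B'\subset B$,
\begin{equation}\label{eSS}
\dim (W/A'B')\le b\codim A'+a\codim B'.
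\end{equation}
Let $\nu$ be a positive integer with $(3/2)^\nu>\dim W$. Then $W=A_1B_1$ for some subspaces $A_1\subset A$, $B_1\subset B$ with $\dim A_1\le\nu a$ and $\dim B_1\le\nu b$.
\end{Lemma}

\begin{proof}
For the subspaces given by Lemma \ref{lFl}, we have $\dim W-\rho\le\dim(W/A'B')\le2\rho$. Hence $\dim(W/A_0B_0)\le\frac23\dim W$. The induced bilinear map $A\times B\to W/A_0B_0$ satisfies the same hypotheses, so the argument can be repeated. After $\nu$ steps the target space is zero. Let $A_1$ and $B_1$ be the sums of the subspaces $A_0$ and $B_0$ obtained at all the steps.
\end{proof}

\section{Cogrowth of ideals}\label{sID}

Here we prove Theorem \ref{t1}. The field $F$ is still infinite. Fix an integer $n\ge2$ and real numbers
\[
t\in[1/m,1),\qquad q\ge16m^2n^4.
\]
Weights are taken with respect to $t$. Let $\mathcal C$ be the class of graded Lie algebras $G$ that are generated by $G_1$ and satisfy
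\[
\dim G_1\le m,\qquad \|U(G)_{\le2n}\|\le q.
\]
This class is closed under graded quotients. If $G\in\mathcal C$ and $B$ is a graded subspace of $G$, then the ideal $\id_GB$ generated by $B$ is an image of $B\otimes U(G)$. Hence
\begin{equation}\label{eId}
\|(\id_GB)_{\le2n}\|\le q\|B\|.
\end{equation}
Note also that $\id_GG_k=G_{\ge k}$.

In the next two lemmas, $G\in\mathcal C$ and
\begin{equation}\label{eHyp}
2\le k\le n,\quad h=\lceil k/2\rceil,\quad 0<\ve\le q^{-4},\quad \eta:=\|G_k\|\le\ve^2/q^2.
\end{equation}
Put
\[
D=G_{<h},\qquad V=G_h\oplus\dots\oplus G_{k-1}.
\]
Fix an ordered homogeneous basis of $D$. The symmetric algebra $\Sym(D)$ inherits a grading from $D$. For $h\le j<2h$ and $1\le r\le j$, let $Q_{jr}\subset\Sym(D)$ be the span of the monomials of degree $j$ that have exactly $r$ factors. For $e\in G$ and a monomial $v=v_1\cdots v_r$ with basis elements $v_1\le\dots\le v_r$, put
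\[
e*v=[e,v_1,\dots,v_r],
\]
and extend this operation by linearity.

\begin{Lemma}\label{lE}
If $\eta>0$, then there are graded subspaces $S\subset E\subset V$ and subspaces $R_{jr}\subset Q_{jr}$ such that
\begin{enumerate}
\item[\emph{(a)}] $\|V/E\|\le q^2\eta/\ve$;
\item[\emph{(b)}] $[E,E]=[S,S]$ and $\|S\|\le q\ve$;
\item[\emph{(c)}] $E*Q_{jr}=E*R_{jr}$ for all $j,r$, and $R=\sum R_{jr}$ satisfies $\|R\|\le q\ve$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a graded subspace $E\subset V$, put
\[
\Psi(E)=\ve\|V/E\|+\sum_{i,i'}\|[E_i,E_{i'}]\|+\sum_{i,j,r}\|E_i*Q_{jr}\|,
\]
where $h\le i,i'<k$. All indices lie in $[1,n]$, so the two sums together have at most $n^2+n^3\le q$ terms. Each term is the weight of a subspace of some $G_u$ with $k\le u\le2k$, and $\|G_u\|\le q\eta$ by (\ref{eId}). Thus $\Psi(V)\le q^2\eta$.

The function $\Psi$ takes finitely many values. Choose $E$ for which it is minimal. Then $\ve\|V/E\|\le\Psi(V)$, which is (a). When $E$ is replaced by a graded subspace $E'\subset E$, no term of the two sums increases. By minimality,
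\begin{equation}\label{eMin}
\text{each of these terms decreases by at most }\ve\|E/E'\|.
\end{equation}

Since $G_k\ne0$, we have $t^{2h}\le t^k\le\eta\le\ve^2$, whence $t^h\le\ve$. So for $j\ge h$ the integers $s_j=\lceil\ve t^{-j}\rceil$ satisfy $\ve\le s_jt^j\le2\ve$. Put $\nu=4mn$. Then $\dim G_u\le m^{2n}<(3/2)^\nu$ for $u\le2n$.

Consider the commutator map $E_i\times E_{i'}\to W=[E_i,E_{i'}]$. We have
\[
\dim W\le q\eta\, t^{-i-i'}<\ve^2t^{-i-i'}\le s_is_{i'}.
\]
Given $A'\subset E_i$ and $B'\subset E_{i'}$, form $E'$ by replacing $E_i$ with $A'$ and $E_{i'}$ with $B'$. If $i=i'$, replace $E_i$ with $A'\cap B'$. In both cases (\ref{eMin}) gives
\[
t^{i+i'}\dim(W/[A',B'])\le\ve\,(t^i\codim A'+t^{i'}\codim B').
\]
This implies (\ref{eSS}) with $a=s_i$ and $b=s_{i'}$. By Lemma \ref{lCov}, $W=[A_1,B_1]$, where $A_1\subset E_i$ and $B_1\subset E_{i'}$ each have weight at most $2\nu\ve$. Let $S$ be the sum of these subspaces over all pairs $i,i'$. Then $[E,E]=[S,S]$ and $\|S\|\le4n^2\nu\ve\le q\ve$. This proves (b).

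Now consider the map $E_i\times Q_{jr}\to W=E_i*Q_{jr}$. Take $a=\dim W+1$ and $b=s_j$. If $B'=Q_{jr}$, then (\ref{eSS}) follows from (\ref{eMin}) as above. If $B'$ is proper, then (\ref{eSS}) holds by the choice of $a$. Lemma \ref{lCov} provides $R_{ijr}\subset Q_{jr}$, of weight at most $2\nu\ve$, with $W=E_i*R_{ijr}$. Put $R_{jr}=\sum_iR_{ijr}$. Then $\|R\|\le2n^3\nu\ve\le q\ve$, and (c) follows.
\end{proof}

The next lemma passes from degree $k$ to degree $h$.

\begin{Lemma}\label{lStep}
Under the assumptions \emph{(\ref{eHyp})}, $G$ has a graded ideal $N$ such that
\begin{enumerate}
\item[\emph{(a)}] $\|(G/N)_h\|\le q^2\eta/\ve$;
\item[\emph{(b)}] if $\|(G/N)_{\ge h}\|\le\ve$, then $\|G_{\ge k}\|\le q^4\ve$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\eta=0$, then $G_{\ge k}=0$ and we take $N=G$. Otherwise, take $E,S,R$ from Lemma \ref{lE} and put $N=\id_GE$. Claim (a) follows from Lemma \ref{lE}(a). We prove (b) in three steps.

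\smallskip
\textit{Step 1: a smaller ideal with the same commutator subalgebra.} Let $E^-$ be the graded subspace of all $e\in E$ with $[e,G_1]\subset E$. The space $E_i/E_i^-$ embeds in $\mathrm{Hom}(G_1,G_{i+1}/E_{i+1})$, where $E_k=0$. Since $\|V/E\|\le\ve$ and $\eta\le\ve$,
\[
\|E/E^-\|\le mt^{-1}(\|V/E\|+\eta)\le2m^2\ve\le q\ve.
\]
Let $B$ be the sum of $S$ and a graded complement to $E^-$ in $E$, and put $M=\id_GB$. Then $\|B\|\le2q\ve$, and by (\ref{eId}),
\begin{equation}\label{eLow}
\|M_{\le2k}\|\le2q^2\ve.
\end{equation}
We have $E=E^-+B$, so $[E,G_1]\subset E+M$. As $G_1$ generates $G$, the space $E+M$ is an ideal. Thus
\begin{equation}\label{eNM}
N=E+M,\qquad N_{\ge k}\subset M.
\end{equation}

Since $S\subset M$, we have $[E,E]=[S,S]\subset[M,M]$. Since $B\subset E\cap M$, it follows that $[B,N]\subset[M,M]$. The set $\{x\in G\mid[x,N]\subset[M,M]\}$ is an ideal, because $N$ and $[M,M]$ are ideals. It contains $B$, so it contains $M$. Therefore $[N,N]\subset[E,E]+[M,N]\subset[M,M]$, that is,
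\begin{equation}\label{eComm}
[N,N]=[M,M].
\end{equation}

\smallskip
\textit{Step 2: the module $T=N/[N,N]$.} As $N\subset G_{\ge h}$, we can write $G/N=D\oplus C$ as a vector space, where $C=(G/N)_{\ge h}$. By the hypothesis of (b), $\|C\|\le\ve$.

The $G/N$-module $T$ is generated by the image $\bar E$ of $E$. Let $T^{[r]}$ be the span of the elements obtained from $\bar E$ by applying at most $r$ elements of $G/N$, and let $T^{[-1]}=0$. These graded subspaces exhaust $T$. So the space
\[
\widetilde T=\bigoplus_{r\ge0}T^{[r]}/T^{[r-1]},
\]
with the grading inherited from $T$, has the same dimension as $T$ in each degree. The elements of $G/N$ induce operators $T^{[r]}/T^{[r-1]}\to T^{[r+1]}/T^{[r]}$. These operators commute, because the commutator of two elements of $G/N$ raises the filtration by at most $1$. Thus $\widetilde T$ is a module over the commutative algebra $\Sym(D)\otimes\Sym(C)$, and it is generated by $\bar E$.

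For $e\in E$ and $v\in Q_{jr}$, the class of $e*v$ in $T^{[r]}/T^{[r-1]}$ is $\bar ev$. Hence Lemma \ref{lE}(c) gives $\bar EQ=\bar ER$ in $\widetilde T$, where $Q=\sum Q_{jr}$. By commutativity, $\bar EQ^s=\bar ER^s$ for all $s$. All basis elements of $D$ have degree less than $h$. So every monomial in them is a product of several monomials with degrees in $[h,2h)$ and one monomial of degree less than $h$. It follows that
\[
\widetilde T=\sum_{s\ge0}\bar E\,\Sym(D)_{<h}\,(R+C)^s.
\]
The summand with $s=0$ lies in degrees at most $2k$. Both $\bar E$ and $\Sym(D)_{<h}$ have weight at most $\|U(G)_{\le2n}\|\le q$, and $\|R+C\|\le2q\ve\le\frac12$. Therefore
\begin{equation}\label{eHigh}
\|T_{>2k}\|\le q^2\sum_{s\ge1}(2q\ve)^s\le4q^3\ve.
\end{equation}

\smallskip
\textit{Step 3: the weight of $M$.} By (\ref{eComm}), $M/[M,M]$ is a graded subspace of $T$. Using (\ref{eLow}) in degrees at most $2k$ and (\ref{eHigh}) in the other degrees, we get
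\[
\|M/[M,M]\|\le6q^3\ve\le\tfrac12.
\]
By (\ref{eGen}), $\|M\|\le12q^3\ve$. Finally, (\ref{eNM}) gives
\[
\|G_{\ge k}\|\le\|C\|+\|M\|\le\ve+12q^3\ve\le q^4\ve.\qedhere
\]
\end{proof}

Iterating this lemma, we show that one small component forces the whole algebra to have finite weight.

\begin{Proposition}\label{pMain}
Let $G\in\mathcal C$, and let $p$ be a positive integer with $2^p\le n$. If
\[
\|G_n\|<t^{\lceil n/2^p\rceil}q^{-2p^2-8p},
\]
then $\|G_{\ge n}\|\le1$.
\end{Proposition}

\begin{proof}
For $0\le i\le p$, put $k_i=\lceil n/2^i\rceil$ and $\ve_i=q^{-4i}$. For $i\ge1$ we have $k_{i-1}\ge2$ and $k_i=\lceil k_{i-1}/2\rceil$. We construct successive graded quotients $G(0)=G,G(1),\dots,G(p)$ such that the numbers $\eta_i=\|G(i)_{k_i}\|$ satisfy
\[
\eta_i\le q^{2i^2+4i}\eta_0.
\]
Suppose that $G(i-1)$ has been constructed, where $1\le i\le p$. Then
\[
\eta_{i-1}\le q^{2i^2-2}\eta_0\le q^{-8i-2}=\ve_i^2/q^2.
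\]
So Lemma \ref{lStep} applies to $G(i-1)$ with $k=k_{i-1}$ and $\ve=\ve_i$. Let $G(i)$ be the quotient by the ideal it provides. By part (a), $\eta_i\le q^{4i+2}\eta_{i-1}\le q^{2i^2+4i}\eta_0$, as required.

At the last step $\eta_p<t^{k_p}$. Since dimensions are integers, $G(p)_{k_p}=0$, and hence $G(p)_{\ge k_p}=0$. Part (b) of Lemma \ref{lStep} now gives $\|G(i)_{\ge k_i}\|\le\ve_i$ successively for $i=p-1,\dots,0$. The case $i=0$ is our claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Subsection \ref{ssU}, we may assume that $F$ is infinite and that $G$ is graded and generated by $G_1$, with $\dim G_1\le m$. Let $\beta$ be the base of $g_{U(G)}$. We have $1\le g_G(n)\le g_{U(G)}(n)$, and $d_G(n)\ge1$ for all $n$ if $\dim G=\infty$. This settles the case $\beta=1$.

Let $\beta>1$ and $t=1/\beta$. By (\ref{eFek}), $\|U(G)\|=\infty$. The product in (\ref{ePBW}) converges whenever $\sum d_G(n)t^n$ does, so $\|G\|=\infty$. For every $n\ge2$, the algebra $G$ belongs to the class $\mathcal C$ defined by
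\[
q=q(n)=16m^2n^4+\sum_{j=0}^{2n}\beta^{-j}\dim U(G)_j.
\]
The conclusion of Proposition \ref{pMain} is false for $G$. Consequently,
\begin{equation}\label{eLB}
d_G(n)\ge\beta^{\,n-\lceil n/2^p\rceil}\,q(n)^{-2p^2-8p}\qquad\text{whenever }2\le2^p\le n.
\end{equation}
By the definition of $\beta$, we have $\sqrt[n]{q(n)}\to1$. So $\liminf\sqrt[n]{d_G(n)}\ge\beta^{1-2^{-p}}$ for each fixed $p$, and hence this lower limit is at least $\beta$. The inequalities $d_G(n)\le g_G(n)\le g_{U(G)}(n)$ complete the proof.
\end{proof}

\section{Cogrowth of subideals}\label{sSUB}

From now on $F$ is arbitrary and $t$ is a variable. The next lemma can be deduced from Labute's theorem that the relation module of a graded one-relator Lie algebra is free \cite{La}; compare also Petrogradsky's Schreier formula \cite{P1}. We include a direct proof.

\begin{Lemma}\label{lOne}
Let $H$ be a graded subalgebra of $L$, let $w\in H$ be a nonzero homogeneous element of degree $r$, and let $K$ be the ideal of $H$ generated by $w$. Then $P_K=1+t^rP_H$.
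\end{Lemma}

\begin{proof}
Let $Y$ be an ordered homogeneous free basis of $H$, and put $y(t)=\sum_{v\in Y}t^{\deg v}$. Then $U(H)$ is the free associative algebra on $Y$, and $P_H=1/(1-y)$. Order the words by degree and then lexicographically. The leading word $u$ of the Lie element $w$ is a Lyndon--Shirshov word \cite[Lemma 2]{BO}, so no nonempty proper prefix of $u$ is a suffix of $u$. The relation $w=0$ therefore has no ambiguities. By the Diamond Lemma \cite{Be}, the words without the subword $u$ form a basis of $U(H/K)=U(H)/(w)$.

Append a letter to such a word. The result is either a nonempty word without the subword $u$, or a word $vu$ where $v$ does not contain $u$. Since $u$ does not overlap itself, every word of either kind arises exactly once. So $P=P_{H/K}$ satisfies $Py=P-1+Pt^r$, that is, $1/P=1/P_H+t^r$. By (\ref{ePBW}), $P_K=P_H/P=1+t^rP_H$.
\end{proof}

\begin{Lemma}\label{lRoot}
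Except when $m=2$, $\ell=1$ and $r\le2$, the polynomial $f=f_{r,\ell}$ has a unique root of the smallest modulus. This root is simple and belongs to the interval $(1/m,1)$.
\end{Lemma}

\begin{proof}
By its definition, $f$ is positive on $[0,1/m]$. If $r=1$, then
\begin{equation}\label{ef1}
f_{1,\ell}(t)=1-(m-1)(t+\dots+t^\ell).
\end{equation}
This polynomial has a single positive root, which is simple, and is less than $1$ if $(m-1)\ell>1$. By the triangle inequality, all other roots have greater modulus.

Let $r\ge2$. If $\ell=1$, put $\tilde f=f=1-mt+t^r$. If $\ell\ge2$, put $\tilde f=(1-t^r)f$. For all $r,\ell$ we have
\begin{equation}\label{ef2}
(1-t^r)f(t)=1-mt+mt^{r\ell+1}-t^{r\ell+r}.
\end{equation}
On the circle $|t|=2/3$ we have $|1-mt|\ge2m/3-1$. We compare this with $\Delta=|\tilde f-(1-mt)|$.

If $\ell=1$, then $\Delta\le4/9<1$ for $m\ge3$, and $\Delta\le8/27<1/3$ for $m=2$, $r\ge3$. If $\ell\ge2$ and $m\ge3$, then $\Delta\le m(2/3)^5+(2/3)^6<m/3\le2m/3-1$. If $\ell\ge2$, $m=2$ and $r\ell\ge6$, then $\Delta\le2(2/3)^7+(2/3)^8<1/3$. In all these cases Rouch\'e's theorem shows that $f$ has exactly one root in the disc $|t|<2/3$, counted with multiplicity. It is positive, because $\tilde f(0)=1$ and $\tilde f(2/3)<0$.

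There remains $m=r=\ell=2$. Here $f=1-2t+t^2-2t^3+t^4$, and the roots are given by $t+t^{-1}=1\pm\sqrt2$. Two of them lie on the unit circle, and the other two are distinct, positive and mutually inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(i) First let $S=\id^\ell_Lw$, where $w$ is homogeneous of degree $r$. Applying Lemma \ref{lOne} $\ell$ times, starting from $P_L=1/(1-mt)$, we obtain
\[
P_S=1+t^r+\dots+t^{r(\ell-1)}+\frac{t^{r\ell}}{1-mt}=f_{r,\ell}\,P_L.
\]
By (\ref{ePBW}),
\[
\prod_{n\ge1}(1-t^n)^{-d_{L/S}(n)}=\frac{P_L}{P_S}=\prod_i(1-\alpha_it)^{-1}.
\]
Taking logarithms gives $\sum_{e\mid n}e\,d_{L/S}(e)=\sum_i\alpha_i^n$. By M\"obius inversion, $d_{L/S}(n)=c_{r,\ell}(n)$.

Now let $S$ be any $\ell$-subideal with an element of degree $r$, and let $w$ be the leading part of that element. Then $\gr S$ is a graded $\ell$-subideal containing $w$, so it contains $\id_L^\ell w$. Hence $d_{L/S}(n)=d_{L/\gr S}(n)\le c_{r,\ell}(n)$.

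(ii) Let $J$ be as in Subsection \ref{ssF}, and let $J(\ell)$ be the subalgebra generated by the free generators of $J$ of degree at most $\ell$. By (\ref{ef1}), $P_{J(\ell)}=1/f_{1,\ell}$. The computation above gives $d_{J(\ell)}(n)=c_{1,\ell}(n)$.

Let $H$ be as in (ii), and take a finite generating set of $H$ in $L^{(\ell)}$. If it is not irreducible, we can subtract from one generator a Lie polynomial in the others so that its degree decreases or it becomes zero. After finitely many steps we reach an irreducible set. So $\gr H$ is generated in degrees at most $\ell$. It is proper, so its component of degree $1$ is a proper subspace of $L_1$. After a linear change of $X$ we have $\gr H\subset J$, and therefore $\gr H\subset J(\ell)$.

(iii) In the two exceptional cases $f_{r,\ell}=(1-t)^r$. In the other cases Lemma \ref{lRoot} shows that $\lambda=\lambda_{r,\ell}\in(1,m)$ occurs once among the $\alpha_i$, and that the other $\alpha_i$ have smaller modulus. Hence $c_{r,\ell}(n)\sim\lambda^n/n$. The equation $f_{r,\ell}(1/\lambda)=0$ can be written as
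\[
m-\lambda=\lambda^{1-r\ell}\,\frac{1-\lambda^{-r}}{1-\lambda^{-r\ell}}.
\]
For large $r\ell$, the right-hand side of (\ref{ef2}) is negative at $t=2/3$, so $\lambda>3/2$. Thus $m-\lambda\le(3/2)^{1-r\ell}$, which implies $(\lambda/m)^{r\ell}\to1$. The stated asymptotic formula follows.
\end{proof}

\section{Ideals with a prescribed exponential base}\label{sPB}

Theorem \ref{t1} allows us to transfer a growth rate from an associative algebra to a Lie algebra. We use a monomial algebra built from the classical Sturmian sequences.

\begin{proof}[Proof of Theorem \ref{t3}]
Put $\alpha=\log_mm_0\in[0,1]$. For real $\theta$, let
\[
Z_\theta=\{i\ge1\mid\lfloor\theta+i\alpha\rfloor>\lfloor\theta+(i-1)\alpha\rfloor\}.
\]
The cardinality of $Z_\theta\cap[1,n]$ differs from $\alpha n$ by less than $1$. There are at most $n+1$ different sets $Z_\theta\cap[1,n]$. Indeed, we may take $\theta\in[0,1)$, and on this interval each of the functions $\lfloor\theta+i\alpha\rfloor$, $1\le i\le n$, has at most one jump.

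Fix $z\in X$. Call a word in $X$ \textit{admissible} if, for some $\theta$, all its letters other than $z$ occupy positions from $Z_\theta$. Subwords of admissible words are admissible, as one sees by adding a multiple of $\alpha$ to $\theta$. So the other words span an ideal of the free associative algebra on $X$. The quotient algebra $A$ satisfies
\[
m^{-1}m_0^n\le\dim A_n\le(n+1)\,m\,m_0^n.
\]
Let $I$ be the kernel of the natural Lie homomorphism $L\to A$, and let $G=L/I$. Then $G$ embeds in $A$, and $A$ is a graded quotient of $U(G)$. Hence $g_G(n)\le g_A(n)\le g_{U(G)}(n)$. By Theorem \ref{t1}, the two outer functions have the same base, and so this base is $m_0$.
\end{proof}

\section{An example}\label{sEX}

The quotients of the ideal $J$ of Subsection \ref{ssF} may have new generators in arbitrarily high degrees, so Theorem \ref{t1} does not apply to them. We use such generators to restart the growth after long pauses. Semidirect products with modules are also used to control growth in \cite{G}.

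\begin{proof}[Proof of Theorem \ref{t4}]
We may assume that $\gamma>1$. By Theorem \ref{t2}(iii), there is $\ell$ with $\lambda_{1,\ell}>\gamma$. Take a large integer $n_1>\ell$ and put $n_{i+1}=n_i^3+n_i^2$. We construct finite-dimensional graded Lie algebras $G(1)\subset G(2)\subset\cdots$, where $G(i)$ has top degree $n_i$.

Let $G(1)=J(\ell)/J(\ell)_{>n_1}$. Given $G(i)$, take the free $U(G(i))$-module on one generator $z_i$ of degree $n_i^2$, and factor out its components of degree greater than $n_{i+1}$. Regard the resulting module $V(i)$ as an abelian Lie algebra, and put $G(i+1)=G(i)\ltimes V(i)$.

The union $G$ of this chain is generated by the generators of $J(\ell)$ and the elements $z_i$. Since $J$ has a free generator in each degree, $G\cong J/S$ as a graded algebra, for a graded ideal $S$ of $J$. Then $S$ is a $2$-subideal of $L$ and
\[
g_{L/S}(n)=1+\dim G_{\le n},\qquad \dim G_n\le m^n.
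\]
The algebra $G$ is zero in degrees strictly between $n_i$ and $n_i^2$. Hence $g_{L/S}(n_i^2-1)\le m^{n_i+1}$, and the lower limit in the theorem equals $1$.

Put $b_i=\dim G_{n_i}$ and $\delta_i=(\log b_i)/n_i\le\log m$. Counting the ordered monomials with $n_i^2$ factors in a basis of $G_{n_i}$, we get
\[
b_{i+1}=\dim U(G(i))_{n_i^3}\ge\binom{b_i+n_i^2-1}{n_i^2}\ge\left(\frac{b_i}{n_i^2}\right)^{n_i^2}.
\]
It follows that
\[
\delta_{i+1}\ge\frac{n_i\delta_i-2\log n_i}{n_i+1}\ge\delta_i-\frac{\log m+2\log n_i}{n_i}.
\]
As $n_1\to\infty$, the sum of the subtracted terms over all $i$ tends to $0$. At the same time $\delta_1\to\log\lambda_{1,\ell}$, because $b_1=c_{1,\ell}(n_1)$. So for large $n_1$ we have $\inf_i\delta_i>\log\gamma$, and the upper limit exceeds $\gamma$.
\end{proof}

\end{document}
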